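\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{clm}[pro]{Claim}
\newtheorem{prob}[pro]{Problem}
\newtheorem{quest}[pro]{Question}
\newtheorem*{proA}{Proposition \ref{p:encode}}
\newtheorem*{proB}{Proposition \ref{p:triangulate}}
\theoremstyle{definition}
\newtheorem{dfn}[pro]{Definition}

\newcommand{\NP}{{\sc NP}}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\T}{\mathcal T}
\newcommand{\PP}{\mathcal P}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\rank}{rank}

\title[Heegaard genus of non-Haken manifolds]{Computing Heegaard Genus is NP-Hard for Non-Haken Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that {\sc Heegaard Genus $\leq g$} is \NP-hard for closed, orientable, non-Haken hyperbolic 3-manifolds. It remains so if an additive error of $t^\delta$ is allowed, where $t$ is the number of tetrahedra and $\delta>0$ is a constant. This answers a question of Bachman, Derby-Talbot and Sedgwick.
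\end{abstract}

\maketitle

\section{Introduction}

Many decision problems about 3-manifolds were solved first for Haken manifolds, where one can cut along incompressible surfaces, and only later in general. The computation of the Heegaard genus $g(M)$, the least genus of a surface dividing $M$ into two handlebodies, is an example. Johannson treated Haken manifolds \cite{Joh95} and Li treated the non-Haken ones \cite{Li11}.

\begin{prob}{\sc Heegaard Genus $\leq g$:}
The input is a triangulation of a closed orientable 3-manifold $M$ and an integer $g$. Decide whether $g(M)\leq g$.
\end{prob}

Bachman, Derby-Talbot and Sedgwick proved that this problem is \NP-hard \cite{BDS17}. Their manifolds are assembled along incompressible tori, and truth assignments correspond to ways of amalgamating Heegaard splittings across these tori. They suggested that Haken hyperbolic examples should also exist, and asked whether the problem is \NP-hard for non-Haken manifolds, where there is nothing to amalgamate along. To our knowledge neither case has been settled since. We settle both.

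\begin{thm}
\label{t:main}
{\sc Heegaard Genus $\leq g$} is \NP-hard for closed, orientable, non-Haken hyperbolic 3-manifolds. Moreover, there is a $\delta>0$ such that, for these manifolds, it is \NP-hard to distinguish $g(M)\leq g$ from $g(M)>g+t^\delta$, where $t$ is the number of tetrahedra.
\end{thm}

Call a set of nodes in a directed graph {\em closed} if no arc leaves it. Our reduction starts from the following problem, which is \NP-hard (Lemma \ref{l:half}).

\begin{prob}{\sc Half Closure:}
Given a directed graph $D$ with $2k$ nodes, does $D$ have a closed set of exactly $k$ nodes?
\end{prob}

The reduction has two parts. The first translates $D$ into a manifold.

\begin{proA}
Let $D$ be an instance of {\sc Half Closure}. There are a closed, orientable, non-Haken hyperbolic manifold $M_D$ and an integer $g_D$ such that $g(M_D)\leq g_D$ if $D$ has a closed set of $k$ nodes, and $g(M_D)\geq g_D+2k^3$ if it does not.
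\end{proA}

We begin with a Heegaard diagram in which a closed set of $k$ nodes gives a long sequence of destabilizations. The diagram is designed so that however its handles are divided into a lower and an upper group, one of the two groups can be cancelled. This will rule out incompressible surfaces. The pattern that achieves this is adapted from the Mojette and zigzag erasure codes \cite{PFVP15,SG13}.

We then drill out a link of level curves and fill it back in with Dehn twists. This is Agol's method for producing non-Haken manifolds of large genus \cite{Ago03}, developed further by Li \cite{Li12} and Worden \cite{Wor19}. Agol chooses the twists using Hatcher's finiteness theorem \cite{Hat82}, which gives no polynomial bound on their powers. We need such a bound, because we spend one tetrahedron on each twist, and we prove that a linear number of twists is enough. We also prove a lower bound for the genus of the filled manifold in terms of cup products in the link exterior. These two facts lead to the second part of the reduction.

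\begin{proB}
The integer $g_D$ and a triangulation of $M_D$ can be computed in time polynomial in $k$.
\end{proB}

Section \ref{s:background} describes the fillings we use and states the two facts just mentioned. In Section \ref{s:constructing} we build $M_D$ and prove Proposition \ref{p:encode}. Section \ref{s:triangulating} proves Proposition \ref{p:triangulate} and Theorem \ref{t:main}. Section \ref{s:questions} records what remains open. The two facts about fillings are proved in the appendix, Section \ref{s:appendix}.

\section{Pants decompositions and twisted fillings}
\label{s:background}

\begin{dfn}
Let $S$ be a compact connected orientable surface, not a pair of pants, with two pants decompositions that have no curve in common. Draw one on each end of $S\times I$. The result is a {\em block}. Its boundary is divided into {\em annuli}, namely $\partial S\times I$ and neighborhoods of the curves, and {\em pants}.
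\end{dfn}

The simplest blocks come from the {\em elementary moves} on pants decompositions. An A-move takes place in a four-holed sphere and an S-move in a one-holed torus. Any two pants decompositions of a surface are related by such moves \cite{HLS00}. We will use only finitely many types of block. All constants, including those implicit in $O(\cdot)$, depend only on this finite list.

Let $X$ be a connected oriented manifold obtained from $N$ blocks by gluing all of their pants in pairs. The annuli fit together into boundary tori $\partial_iX$. Let $\lambda_i$ be the slope of the annuli in $\partial_iX$, with either orientation. By Thurston's hyperbolization theorem for pared manifolds \cite{Mor84}, each block has a finite volume hyperbolic structure in which the annuli are rank one cusps and the pants are totally geodesic. These glue up to a complete hyperbolic structure on the interior of $X$, as in \cite[Lemma 2.3]{Ago03}.

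Triangulate each pair of pants with one vertex on each boundary circle and no other vertices. Triangulate each annulus with two triangles, and extend over the blocks. A pair of pants has only finitely many mapping classes when its boundary is free to rotate, so this can be done with a finite list of triangulated blocks. In each annulus, orient and name the two spanning edges $d,d'$ so that $(\lambda_i,d)$ is positively oriented on $\partial X$ and $d'=d+\lambda_i$. The edges $d$ in $\partial_iX$ form a curve $\mu_i$ that meets $\lambda_i$ once.

\begin{dfn}
The {\em twisted filling} $X(q)$ is the Dehn filling of $X$ along all the slopes $\mu_i+q\lambda_i$.
\end{dfn}

Suppose that $\partial_iX$ surrounds a level curve in a product $F\times I$ and that $\lambda_i$ is the surface framing. Then the filling gives back a product, altered by a power of the Dehn twist about that curve. The curve $\lambda_i$ is isotopic to the core of the filling.

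Our group actions on trees are simplicial and without inversions. An element or subgroup is {\em elliptic} if it fixes a vertex. A closed irreducible 3-manifold is non-Haken if its fundamental group is elliptic in every action, since a two-sided incompressible surface gives an action with no fixed vertex.

\begin{pro}
\label{p:elliptic}
There is a constant $K$ such that if $q\geq KN$, then every $\lambda_i$ is elliptic in every action of $\pi_1(X(q))$ on a tree.
\end{pro}

A {\em coloring} is a set $A$ of boundary tori of $X$. The tori in $A$ are {\em black} and the others are {\em white}. Define an alternating form on $H^1(X;\Z/2)$ by
\[\omega_A(\phi,\psi)=\sum_{i\in A}\langle\phi\cup\psi,[\partial_iX]\rangle,\]
and put $\rho(A)=\frac12\rank\omega_A$. Exchanging the colors does not change $\omega_A$, since $\partial X$ bounds. The function $\rho$ is an analogue of the cut-rank of a graph \cite{OS06}.

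\begin{pro}
\label{p:rank}
There is a constant $K$ such that if $g\geq2$ and $q\geq K(N+g)$, then $X(q)$ is hyperbolic. If also $X(q)$ has a Heegaard splitting of genus $g$, then one can pass from the all-white coloring to the all-black coloring, changing one torus at a time, through colorings $A$ with $\rho(A)\leq g$.
\end{pro}

We need two facts about trees. The first is Serre's lemma \cite[I.6.5]{Ser80}: a finite set of elements generates an elliptic subgroup if these elements and their pairwise products are elliptic. The second is a form of ping-pong.

\begin{lem}
\label{l:tree}
Let $\pi_-$ and $\pi_+$ be elliptic subgroups with disjoint fixed sets. Let $H$ be the stabilizer of an edge $e$ on the shortest path between these sets. Let $t,t'\in\pi_-$ and $u,u'\in\pi_+$.
\begin{enumerate}
\item If $tu$ is elliptic, then $t\in H$ or $u\in H$.
\item If $tu=u't'$, then $t\in H$ or $u\in H$. Moreover $t\in H\Leftrightarrow t'\in H$, and $u\in H\Leftrightarrow u'\in H$.
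\item If $u\in HtH$, then $t,u\in H$.
\end{enumerate}
\end{lem}

\begin{proof}
The edge $e$ separates the tree into halves $\T_-$ and $\T_+$, where $\T_\pm$ contains the fixed set of $\pi_\pm$. An element $f\notin H$ satisfies exactly one of the four strict inclusions $f\T_a\subsetneq\T_b$. Call $(a,b)$ its type. The type is unchanged by multiplication by $H$ on either side. If $t,u\notin H$, then $t$ has type $(+,-)$ and $u$ has type $(-,+)$. Hence $tu$ has type $(-,-)$, so it is not elliptic, while $ut$ has type $(+,+)$. All three statements follow by comparing types.
\end{proof}

\section{Constructing $M_D$}
\label{s:constructing}

This section describes $M_D$ and establishes its properties.

\begin{pro}
\label{p:encode}
Let $D$ be an instance of {\sc Half Closure}. There are a closed, orientable, non-Haken hyperbolic manifold $M_D$ and an integer $g_D$ such that $g(M_D)\leq g_D$ if $D$ has a closed set of $k$ nodes, and $g(M_D)\geq g_D+2k^3$ if it does not.
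\end{pro}

\subsection{A bipartite graph}

Number the nodes of $D$ from $1$ to $n=2k$. For $i,j\in\{0,\dots,n\}$ write $i\to j$ if $i=j$, or $i=0$, or $j=0$, or $D$ has an arc from $i$ to $j$. Call $S,S'\subset\{0,\dots,n\}$ {\em compatible} if there are no $i\in S$ and $j\in S'$ with $i\to j$. Compatible sets are disjoint, and if one contains $0$ then the other is empty. Call $S$ {\em small} if $0\notin S$ and $|S|<k$. Two compatible sets, neither of them small, must be a closed set of $k$ nodes and its complement.

Put $\eta=k^2(k+1)$ and $m=4\eta$. Define the following sets of vertices.
\begin{itemize}
\item The set $\Pi$ of {\em pixels} $p_{j,r}$, where $1\leq j\leq k$ and $1\leq r\leq m+nj$. A pixel is {\em low} if $r\leq m$. There are $km$ low pixels and $\eta$ others.
\item For $1\leq i\leq n$, a family $\Lambda_i$ of {\em lines} $\ell_{i,s}$, where $1\leq s\leq m$. We join $\ell_{i,s}$ to $p_{j,r}$ by a {\em plain edge} whenever $r\leq s+ij$.
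\item One more family $\Lambda_0$ of lines, with one line for each pixel, joined to that pixel by a plain edge.
\end{itemize}
Let $\Lambda=\bigcup_{i=0}^n\Lambda_i$. Let $\Pi'$ and $\Lambda'=\bigcup\Lambda'_i$ form a second copy of this graph. Put
\[\X=\Pi\cup\Lambda',\qquad \Y=\Pi'\cup\Lambda,\qquad \kappa=|\X|=|\Y|.\]
Add a {\em conflict edge} between every line of $\Lambda_i$ and every line of $\Lambda'_j$ whenever $i\to j$. Also add one between every low pixel of $\Pi$ and every low pixel of $\Pi'$. The result is a connected bipartite graph on $\X\cup\Y$. Every vertex has degree at least two, and every line meets a conflict edge.

\begin{lem}
\label{l:triangular}
Take a set of lines from at most $k$ of the families $\Lambda_1,\dots,\Lambda_n$. These lines can be ordered, and each assigned an adjacent pixel, so that no assigned pixel is adjacent to a later line. In particular, their incidence vectors with $\Pi$ are linearly independent mod $2$.
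\end{lem}

\begin{proof}
By induction, it suffices to find a pixel adjacent to exactly one of the given lines. For each family $\Lambda_i$ that occurs, let $s_i$ be the largest index $s$ that occurs. For each $j$, consider those $i$ that maximize $s_i+ij$. Every maximizer for $j$ is at most every maximizer for $j+1$. If each of $j=1,\dots,k$ had two maximizers, there would be $k+1$ families. So some $j$ has a unique maximizer $i$, and $p_{j,s_i+ij}$ is the required pixel.
\end{proof}

\begin{lem}
\label{l:closure}
Suppose that each vertex is declared good or bad, so that
\begin{enumerate}
\item no two adjacent vertices are both bad, and
\item if a vertex has exactly one bad neighbor, then the edge joining them is not plain.
\end{enumerate}
Then all of $\X$ is good or all of $\Y$ is good.
\end{lem}

\begin{proof}
If all of $\Lambda$ is good, then (2), applied to the lines of $\Lambda_0'$, shows that all of $\Pi'$ is good. So all of $\Y$ is good. Similarly, if all of $\Lambda'$ is good then so is $\X$. Let $S$ and $S'$ index the families in $\Lambda$ and $\Lambda'$ that contain a bad line, and suppose that both are non-empty. They are compatible by (1), so neither contains $0$ and $|S|+|S'|\leq2k$. We prove two statements, which also hold with the two copies exchanged.

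(a) {\em If $|S|\leq k$, then some low pixel of $\Pi'$ is bad.} Otherwise, Lemma \ref{l:triangular} gives a pixel of $\Pi$ whose only bad neighbor is a line, contradicting (2).

(b) {\em If $|S|\geq k$, then all low pixels of $\Pi$ are good.} Let $c_j\leq m+nj$ be maximal such that $p_{j,1},\dots,p_{j,c_j}$ are good. For $i\in S$ put $s_i=\min_j(c_j-ij)$. The neighbors of a bad line in $\Lambda_i$ are good. Thus $s_i\geq1$, and all conflict neighbors of lines in $\Lambda_i$ are good. If some $s_i\geq m$, we are done. Otherwise, for each $i\in S$, the bad neighbors of $\ell_{i,s_i+1}$ are exactly the pixels $p_{j,c_j+1}$ for which $j$ attains the minimum. By (2) there are at least two such $j$. But for $i<i'$, every minimizer for $i$ is at most every minimizer for $i'$. So there are at least $k+1$ values of $j$, which is impossible.

By symmetry, assume $|S|\leq k$. By (a), a low pixel of $\Pi'$ is bad. By (b), $|S'|<k$. By (a) again, a low pixel of $\Pi$ is bad. This contradicts (1).
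\end{proof}

\subsection{Constructing $M_D$}
\label{s:recipe}

Take a curve $\alpha_x$ for each $x\in\X$ and a curve $\beta_y$ for each $y\in\Y$. For each plain edge $xy$, let $\alpha_x$ and $\beta_y$ cross once. For each conflict edge $xy$, take $\kappa+1$ {\em conflict curves}, each crossing $\alpha_x$ once and $\beta_y$ once. There are no other crossings. Plumb annuli in this pattern to obtain an orientable surface, and let $\Sigma$ be its double.

Let $Q$ be the complement in $\Sigma$ of all these curves. It is connected, because every component contains the mirror half of $\Sigma$. The genus $G$ of $\Sigma$ is one more than the number of crossings, so $G>4\kappa$. We set
\[g_D=G-2km.\]

The crossings divide the curves into {\em arcs}. Each arc is crossed by a proper arc of the plumbed surface, whose double we call a {\em dual curve}. The dual curves cut $\Sigma$ into four-holed spheres, one for each crossing. In such a sphere each of the two strands joins two of the holes, and there is an essential curve {\em around} that strand, enclosing the strand and its two holes.

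Attach 2-handles to the bottom of $\Sigma\times I$ along the $\alpha_x$ and to the top along the $\beta_y$. The new boundary surfaces $\Sigma_\alpha$ and $\Sigma_\beta$ are connected, of genus $h=G-\kappa$. Attach a collar to each, and cap off with handlebodies as described below.

We now specify a sequence of pants decompositions of the level surfaces. Each curve persists over an interval of heights, and we drill it out once. As in \cite[Section 2]{Ago03}, the exterior $X$ of the resulting link $L$ is a union of blocks glued along pants. There is one block for each subsurface in which the decomposition changes. We work outwards from the middle.

\begin{itemize}
\item {\sc middle.} Regard the $\alpha_x$ as lying below the conflict curves, and the $\beta_y$ as lying above both. Let $\PP^-$ consist of the dual curves and the curve around the lower strand at each crossing. Define $\PP^+$ in the same way using the upper strands.

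Between these we place a decomposition $\PP^0$, obtained from $\PP^-$ as follows. The two four-holed spheres met by a conflict curve $c$ form a four-holed torus. Cutting it along $c$ divides its $\alpha$-strand into two arcs, each joining two holes. Decompose this four-holed torus using $c$, the curves around these two arcs, and one more curve. We make the same choice for every $c$. The three curves other than $c$ miss the $\alpha$-curves.

\item {\sc handles.} The pants of $\PP^-$ that meet $\alpha_x$ form a cyclic chain. While the chain has more than two pants, shorten it by an A-move that replaces a dual curve by a curve missing $\alpha_x$. When two pants remain, attach the 2-handle along $\alpha_x$. This has the effect of gluing the two pants to each other, and their two outer boundary curves become a single curve, drilled once. Doing this for all $x$ gives a pants decomposition of $\Sigma_\alpha$. Treat $\PP^+$ and the $\beta_y$ in the same way.

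\item {\sc necks.} Fix $3h-1$ curves in $\Sigma_\alpha$ that span $H_1(\Sigma_\alpha;\Z/2)$ and whose mod $2$ intersection graph is connected. Fix a closed loop of elementary moves, based at the current decomposition, during which each of these curves appears. (A short loop is given in Section \ref{s:triangulating}.) Traverse it $18G^2(G+1)+2$ times. In each traversal except the first and last, mark one appearance of each of the $3h-1$ curves. The marked components of $L$ from one traversal form a {\em round}. Different rounds are disjoint, since each marked curve crosses another. Do the same in $\Sigma_\beta$.

\item {\sc caps.} Let $P$ be a disk with $h$ holes in a row, and let $c_{ij}$ be the round curve enclosing holes $i,\dots,j$. For $2\leq j\leq h$, let $\mathcal F_j$ be the decomposition of $P$ given by the curves $c_{ij}$ with $i\leq j$, together with $c_{1l}$ and $c_{ll}$ for $l>j$. One passes from $\mathcal F_j$ to $\mathcal F_{j+1}$ by the A-moves $c_{ij}\mapsto c_{i+1,j+1}$, for $i=1,\dots,j-1$. (These are the fans of \cite{Ago03}.)

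Below the lower neck, make A-moves until we can identify $\Sigma_\alpha$ with $\partial(P\times I)$, decomposed by $\mathcal F_h$ on one copy of $P$ and by $\mathcal F_2$ on the other. Continue down through $\mathcal F_{h-1},\dots,\mathcal F_2$ on the first copy. Then attach the handlebody $P\times I$, which glues corresponding pants of the two copies of $\mathcal F_2$. Corresponding curves are drilled once. Cap the upper neck in the same way.
\end{itemize}

Only finitely many types of block occur. Let $N$ be the number of blocks, let $K$ be an integer large enough for Propositions \ref{p:elliptic} and \ref{p:rank}, and define
\[M_D=X(q),\qquad q=K(N+G).\]
By Proposition \ref{p:rank}, $M_D$ is hyperbolic.

Each component of $L$ may be placed at any height at which it is present. We place marked curves where they were marked, and in the caps we place $c_{ij}$ at the level of $\mathcal F_j$ (with $c_{11}$ lowest). In $\Sigma\times I$, every component other than a conflict curve either misses the $\alpha$-curves and is present at or below $\PP^0$, or misses the $\beta$-curves and is present at or above $\PP^+$. We place the first kind below the conflict curves and the second kind above them. Finally, we perturb so that all components have distinct heights.

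Let $\Sigma^-$ and $\Sigma^+$ be the levels just below and just above the conflict curves. Both are Heegaard surfaces of $M_D$. The $\alpha_x$ bound disks below $\Sigma^-$, and the $\beta_y$ bound disks above $\Sigma^+$. The product between the two levels differs from the original one by twists about the conflict curves.

\subsection{Proof of Proposition \ref{p:encode}}

\begin{lem}
\label{l:small}
The manifold $M_D$ is non-Haken.
\end{lem}

\begin{proof}
Let $\pi=\pi_1(M_D)$ act on a tree. We show that $\pi$ is elliptic. By Proposition \ref{p:elliptic}, every curve of $L$, pushed off along its level surface, is elliptic.

Choose a base point in $Q$. Let $\pi_-$ be the image in $\pi$ of the fundamental group of $\Sigma^-\setminus\bigcup\alpha_x$. Let $\pi_+$ be that of $\Sigma^+\setminus\bigcup\beta_y$.

\begin{clm}
The groups $\pi_-$ and $\pi_+$ are elliptic.
\end{clm}

\begin{proof}
In the lower cap, let $P_j\subset P$ be the subsurface bounded by $c_{1j}$. We show by induction that $P_j$ carries an elliptic subgroup at level $j$. This is clear for $j=1$. The twists at level $j-1$ are supported in $P_{j-1}$, so $P_{j-1}$ carries the same subgroup above that level as below it. Just below level $j$, the group of $P_j$ is generated by loops $c_{1,j-1},\dots,c_{j-1,j-1}$, which generate the group of $P_{j-1}$, and by $c_{jj}$. These can be based so that $c_{i,j-1}c_{jj}=c_{ij}$. Both $c_{jj}$ and the $c_{ij}$ are elliptic, so Serre's lemma completes the induction.

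The surface $P_h=P$ carries the fundamental group of the cap. The neck is a product, and the twists between $\Sigma_\alpha$ and $\Sigma^-$ miss the $\alpha$-curves. Hence $\pi_-$ is conjugate into the group of the cap. The same argument applies to $\pi_+$.
\end{proof}

A {\em dual loop} of an arc is a based loop that crosses this arc once and otherwise lies in $Q$. It is well defined up to inversion and multiplication on either side by the image of $\pi_1(Q)$, which lies in $\pi_-\cap\pi_+$. The dual loops $t$ of $\beta$-arcs lie in $\pi_-$, and the dual loops $u$ of $\alpha$-arcs lie in $\pi_+$. These are the same in $\Sigma^-$ and $\Sigma^+$. An arc of a conflict curve $c$ has a dual loop $s^-\in\pi_-$ in $\Sigma^-$ and a dual loop $s^+\in\pi_+$ in $\Sigma^+$. These two differ by a power of a loop parallel to $c$.

The group $\pi_-$ is generated by $\pi_1(Q)$ and the loops $t$ and $s^-$. The group $\pi_+$ is generated by $\pi_1(Q)$ and the loops $u$ and $s^+$. Together they generate $\pi$, since $\Sigma^-$ is a Heegaard surface. So it suffices to show that $\pi_-$ and $\pi_+$ have a common fixed vertex. Suppose they do not, and take $H$ as in Lemma \ref{l:tree}. Then $H$ contains $\pi_-\cap\pi_+$, but contains neither $\pi_-$ nor $\pi_+$.

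At a crossing of $\alpha_x$ with $\beta_y$, the two ways of passing between opposite quadrants give a relation $tu=u't'$ among the dual loops of the four arcs. At a crossing of $\alpha_x$ with a conflict curve, there is such a relation in $\Sigma^-$, with loops $s^-$ in place of $t,t'$. At a crossing of $\beta_y$ with a conflict curve, there is one in $\Sigma^+$, with loops $s^+$ in place of $u,u'$. By Lemma \ref{l:tree}(2), for each $\alpha_x$ or $\beta_y$, either all the dual loops of its arcs lie in $H$ or none do. In the first case call the vertex $x$ or $y$ {\em good}. The same lemma shows that every plain edge has a good endpoint.

Now let $c$ be a conflict curve for the edge $xy$. A loop parallel to $c$ is the product of a dual loop for $\beta_y$ and a dual loop for $\alpha_x$. It is elliptic, so $x$ or $y$ is good by Lemma \ref{l:tree}(1). We also have:
\begin{equation}
\label{e:good}
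\text{if $y$ is good, then the loops $s^-$ of $c$ lie in $H$.}
\end{equation}
When $x$ is bad, this follows from Lemma \ref{l:tree}(2) at the crossing of $\alpha_x$ and $c$. When $x$ is good, the loops parallel to $c$ lie in $H$, and Lemma \ref{l:tree}(3) applies to $s^-$ and $s^+$. Symmetrically, if $x$ is good then the loops $s^+$ of $c$ lie in $H$.

A push-off of $\alpha_x$ in $\Sigma^-$ is trivial in $\pi$. It is a product of dual loops $t$ and $s^-$, one for each crossing on $\alpha_x$. Suppose that $x$ has exactly one bad neighbor, joined to it by a plain edge. Then by \eqref{e:good} exactly one factor lies outside $H$, which is impossible. The same holds for each $\beta_y$.

Thus Lemma \ref{l:closure} applies. If all of $\Y$ is good, then $\pi_-\subset H$ by \eqref{e:good}. If all of $\X$ is good, then $\pi_+\subset H$. Either is a contradiction.
\end{proof}

\begin{lem}
\label{l:yes}
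If $D$ has a closed set of $k$ nodes, then $g(M_D)\leq g_D$.
\end{lem}

\begin{proof}
Let $S$ be the closed set and $S'$ its complement in $\{1,\dots,n\}$. Apply Lemma \ref{l:triangular} to the $km$ lines in the families $\Lambda_i$ with $i\in S$, and list the resulting pairs in reverse order. Follow them by the $km$ pairs obtained from the families $\Lambda'_j$ with $j\in S'$, in their original order. Since $S$ and $S'$ are compatible, this gives plain edges $x_ay_a$, for $1\leq a\leq2km$, such that $y_a$ is not adjacent to $x_b$ for $b>a$.

On $\Sigma^-$, the disks of the upper handlebody are bounded by the curves $\beta_y$ twisted about the conflict curves. The twisting adds intersections with $\alpha_x$ only when $xy$ is a conflict edge. So the disk for $y_a$ meets the disk for $x_a$ once and misses the disks for $x_b$ with $b>a$. We can therefore destabilize $2km$ times in succession.
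\end{proof}

\begin{lem}
\label{l:no}
If $D$ has no closed set of $k$ nodes, then $g(M_D)\geq g_D+2\eta$.
\end{lem}

\begin{proof}
All homology in this proof has $\Z/2$ coefficients. We have $g(M_D)\leq G$. Proposition \ref{p:rank} gives a sequence of colorings of $L$ with $\rho\leq g(M_D)$. We will find one of them with $\rho\geq g_D+2\eta$.

We describe classes in $H^1(X)$ by their restrictions to level surfaces. Let $z$ assign to each height a class in $H_1$ of the level surface, subject to these rules:
\begin{itemize}
\item $z$ is zero in the caps;
\item on passing a component $\gamma$ of $L$, it is unchanged or it {\em jumps} by $[\gamma]$;
\item at the $\alpha$-handles, its value in $\Sigma$ is orthogonal to all $\alpha_x$ and projects to its value in $\Sigma_\alpha$, and similarly at the $\beta$-handles;
\item it is constant elsewhere.
\end{itemize}
By Mayer--Vietoris, some class in $H^1(X)$ is dual to $z$ on each level. The torus around a component of $L$ is homologous to the sum of the levels just above and below it. Therefore
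\begin{equation}
\label{e:omega}
\omega_A(z,z')=\sum_{\gamma\in A}\big(\text{change in } z\cdot z' \text{ across }\gamma\big).
\end{equation}
Since a round spans homology, any change in $z$ can be achieved by jumps in a single round.

\begin{clm}
\label{c:mono}
If $\rho(A)\leq G$, then each neck contains a monochromatic round.
\end{clm}

\begin{proof}
A round that is not monochromatic contains a black curve $\gamma$ and a white curve $\gamma'$ with $\gamma\cdot\gamma'=1$. There are fewer than $9G^2$ possible pairs. So if the claim fails, the same pair occurs in $2(G+1)$ rounds of one neck. Group these rounds into consecutive couples. Let $z_a$ equal $[\gamma]$ between the two copies of $\gamma$ in the $a$th couple, and zero elsewhere. Define $z'_a$ in the same way using $\gamma'$. The two copies of $\gamma$ interleave with the two copies of $\gamma'$. So \eqref{e:omega} gives $\omega_A(z_a,z_b)=0$ and $\omega_A(z_a,z'_b)=\delta_{ab}$. Hence $\rho(A)\geq G+1$.
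\end{proof}

Let $R$ and $R'$ be monochromatic rounds, with $R$ below $R'$. Consider those $z$ that vanish below $R$ and above $R'$, and that jump only in $R$, in $R'$, or at conflict curves. Let $\rho(R,R')\leq\rho(A)$ be half the rank of $\omega_A$ on these.

If $R''$ is a monochromatic round above $R'$, the classes for $(R,R')$ are orthogonal to those for $(R',R'')$. Indeed, $z\cdot z'$ vanishes outside the heights of $R'$, so the sum \eqref{e:omega} is zero whichever color $R'$ has. It follows that
\begin{equation}
\label{e:sum}
\rho(A)\geq\sum\rho(R,R'),
\end{equation}
where the sum is over consecutive monochromatic rounds.

Let $\X_A$ be the set of $x\in\X$ such that $\alpha_x$ meets no black conflict curve. Let $\Y_A$ be the set of $y\in\Y$ such that $\beta_y$ meets no white conflict curve. No conflict edge joins $\X_A$ to $\Y_A$. Let $B_A$ be the mod $2$ matrix of plain edges between these sets, and put
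\[d(A)=|\X_A|+|\Y_A|-\rank B_A\leq2\kappa.\]

\begin{clm}
\label{c:ranks}
Let $R$ and $R'$ be as above.
\begin{enumerate}
\item If they lie in the same neck and have different colors, then $\rho(R,R')\geq h$.
\item If they lie in different necks, $R$ is black and $R'$ is white, then $\rho(R,R')\geq G-d(A)$.
\item If they lie in different necks and have the same color, then $\rho(R,R')$ is at least the number of conflict curves of the other color.
\end{enumerate}
\end{clm}

\begin{proof}
(1) Between the rounds, $z$ may be any constant class, and \eqref{e:omega} is the intersection form of a surface of genus $h$.

(2) Let $E\subset H_1(\Sigma)$ be spanned by the $\alpha_x$ with $x\in\X_A$ and the $\beta_y$ with $y\in\Y_A$. Let $v\in E^\perp$. By adding black conflict curves to $v$ we obtain a class $v_-$ orthogonal to all $\alpha_x$. By adding white ones we obtain a class $v_+$ orthogonal to all $\beta_y$. So there is a $z$ that is created in $R$, equals $v_-$ on $\Sigma^-$ and $v_+$ on $\Sigma^+$, and is cancelled in $R'$.

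For two such classes, $R$ contributes $v_-\cdot v'_-$ to \eqref{e:omega}. The conflict curves are disjoint, so the black ones contribute $v_-\cdot v'_-+v\cdot v'$. The total is $v\cdot v'$. The intersection form has rank $2\rank B_A$ on $E$. Hence its rank on $E^\perp$ is
\[2G-2\dim E+2\rank B_A\geq2(G-d(A)).\]

(3) We may assume that the rounds are white. Let $c$ be a black conflict curve, crossing $\alpha_x$, and let $u$ be a dual curve of $\alpha_x$. Let $z_c$ equal $[u]+[c]$ on $\Sigma^-$ and $[u]$ on $\Sigma^+$, jumping at $c$. Let $z'_c$ equal a dual curve of $c$ throughout $\Sigma\times I$. Both are created in $R$ and cancelled in $R'$. Then $\omega_A(z'_c,z'_{c'})=0$ and $\omega_A(z_c,z'_{c'})=\delta_{cc'}$, which gives the bound.
\end{proof}

Consider any coloring in our sequence, and read the colors of its monochromatic rounds from bottom to top. By Claim \ref{c:ranks}, and the symmetry between the colors, each change of color contributes at least $G-2\kappa>G/2$ to \eqref{e:sum}. So there is at most one change. If there is a change within a neck, it contributes at least $h=G-\kappa$. In that case, by Claim \ref{c:ranks}(3), all but at most $\kappa$ conflict curves have the color of the monochromatic rounds of the other neck.

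For each neck, record the set of colors of its monochromatic rounds. By Claim \ref{c:mono} this is {\em white}, {\em black} or {\em both}, and the two necks cannot both have the value {\em both}. Recoloring one component adds or removes at most one monochromatic round. So the pair (lower neck, upper neck) moves along a cycle of length eight, from (white, white) to the opposite vertex (black, black). After exchanging colors and reversing the sequence if necessary, there are consecutive colorings $A_0,\dots,A_l$ such that
\begin{itemize}
\item $A_0$ has the pair (both, white),
\item $A_l$ has the pair (black, both), and
\item those in between have the pair (black, white).
\end{itemize}
Claim \ref{c:ranks}(2) applies to all of them.

Let $S_a$ index the families of $\Lambda$ that meet $\Y_{A_a}$, and let $S'_a$ index the families of $\Lambda'$ that meet $\X_{A_a}$. Each conflict edge has $\kappa+1$ conflict curves. In $A_0$ at most $\kappa$ conflict curves are black, so $S_0=\emptyset$. Similarly $S'_l=\emptyset$. Also $S_{a+1}$ and $S'_a$ are compatible, since the curves of a conflict edge cannot pass from all white to all black in one step.

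Let $a$ be the first index for which $S'_a$ is small. If $a=0$ then $S_a$ is empty. If $a>0$ then $S_a$ is compatible with $S'_{a-1}$, which is not small. As $D$ has no closed set of $k$ nodes, $S_a$ is small in either case.

Put $A=A_a$. The matrix $B_A$ has one diagonal block for each copy of the graph of pixels and lines, so $d(A)$ is a sum of two terms. In each copy, the lines involved are independent by Lemma \ref{l:triangular}. Deleting a pixel lowers their rank by at most one, so each term is at most $|\Pi|=km+\eta$. Moreover, $\X_A$ and $\Y_A$ cannot both contain a low pixel. In a copy that contributes no low pixel, there are at most $\eta$ pixels and $(k-1)m$ lines. Hence $d(A)\leq(2k-1)m+2\eta$, and
\[g(M_D)\geq\rho(A)\geq G-d(A)\geq g_D+m-2\eta=g_D+2\eta.\qedhere\]
\end{proof}

Since $\eta\geq k^3$, Proposition \ref{p:encode} follows from Lemmas \ref{l:small}, \ref{l:yes} and \ref{l:no}.

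\section{Triangulating $M_D$}
\label{s:triangulating}

It remains to check that the construction is efficient.

\begin{pro}
\label{p:triangulate}
The integer $g_D$ and a triangulation of $M_D$ can be computed in time polynomial in $k$.
\end{pro}

\begin{proof}
The numbers $m$, $\kappa$ and $G$ are polynomially bounded. The middle and the handles use $O(G)$ blocks, and each sequence of fans uses $O(h^2)$.

An A-move acts on the trivalent graph dual to a pants decomposition by a flip. Cut this graph open to a tree with $2h$ leaves. Flips bring the tree to any other shape, with any arrangement of its leaves, in $O(h^2)$ steps. So $O(h^2)$ A-moves take any decomposition to one with a prescribed dual graph. This bounds the number of moves between a neck and its cap.

It also gives a short loop for the necks. Move to a decomposition in which $h$ one-holed tori are attached to a linear chain of pants. Take the standard curves $a_i,b_i$ in the $i$th torus, and a band sum of $a_i$ and $a_{i+1}$ for each $i<h$. These $3h-1$ curves have the required properties. Each lies in a subsurface of bounded complexity that is a union of pants. So we can visit it, and return, in $O(1)$ moves. After visiting them all, undo the initial A-moves.

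Thus $N$ and $q$ are polynomially bounded. A gluing of pants is determined up to isotopy by the matching of boundary circles and the orientations. So we only need to keep track of dual graphs in order to assemble $X$ from the finite list of triangulated blocks.

To fill $\partial_iX$, layer $q$ tetrahedra on one of its annuli, each time flipping a spanning edge. The slope $\mu_i+q\lambda_i$ is then a simple loop of $O(N)$ edges. Attach a triangulated disk along it and cone off the remaining sphere. In total we use $O(N(N+q))$ tetrahedra.
\end{proof}

The next lemma is a variant of the hardness of constrained vertex cover in bipartite graphs \cite{CK03}. We include the short proof.

\begin{lem}
\label{l:half}
{\sc Half Closure} is \NP-hard.
\end{lem}

\begin{proof}
We reduce from {\sc Clique}. Take a graph with $v$ vertices and $e\geq1$ edges, and an integer $c\leq v$ with $\binom c2\leq e$. Replace each vertex by a directed cycle of length $e+1$. Replace each edge by a node with an arc into the cycle of each endpoint. Let $n_0$ be the number of nodes, and put $\tau=c(e+1)+\binom c2\leq n_0$. A closed set of $\tau$ nodes consists of $c$ cycles and $\binom c2$ edge nodes, so it exists exactly when there is a clique of size $c$.

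Add directed cycles of lengths $3n_0-\tau$ and $2n_0+\tau$, and an arc from the second to the first. There are now $6n_0$ nodes. A closed set of $3n_0$ nodes must consist of the first new cycle and a closed set of $\tau$ old nodes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Proposition \ref{p:triangulate}, there is a constant $C$ such that our triangulation of $M_D$ has $t\leq k^C$ tetrahedra for all $k\geq2$. Put $\delta=3/C$, so that $2k^3>t^\delta$. Now apply Proposition \ref{p:encode} and Lemma \ref{l:half}.
\end{proof}

\section{Open Questions}
\label{s:questions}

Theorem \ref{t:main} gives only a lower bound on complexity. Membership in \NP{} was asked about in \cite{BDS17}, and we have not proved it even in the following case.

\begin{quest}
Is {\sc Heegaard Genus $\leq g$} in \NP{} for non-Haken manifolds?
\end{quest}

The gap we obtain is additive, and it is small compared with $g_D$. In particular, our argument says nothing about approximation within a constant factor.

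\begin{quest}
Is there a constant $C>1$ such that approximating the Heegaard genus of a non-Haken manifold within a factor of $C$ is \NP-hard?
\end{quest}

Finally, the genus of $M_D$ grows with $D$, so the complexity of the problem for a fixed $g$, also raised in \cite{BDS17}, is not addressed here.

\section{Appendix: Sufficiently long twists}
\label{s:appendix}

Here we prove the two propositions of Section \ref{s:background}. Write $M=X(q)$.

\subsection{Proof of Proposition \ref{p:elliptic}}

The idea is to apply, in each block separately, the intersection argument behind Hatcher's theorem on boundary slopes \cite{Hat82}.

Let $\pi_1(M)$ act on a tree. Let $a_i$ be the translation length of $\lambda_i$, and put $a=\max a_i$. We must show that $a=0$. By the {\em axis} of an elliptic element we mean its fixed set.

Suppose that $f$ and $f'$ generate the group of a pair of pants of $X$, with $f$, $f'$ and $ff'$ peripheral. Either the axes of $f$ and $f'$ meet, or twice the distance between them is at most the translation length of $ff'$ \cite{CM87}. So some point $o$ is moved a distance $O(a)$ by both $f$ and $f'$, and hence by every word of bounded length. The distance from $o$ to the axis of such a word is also $O(a)$.

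Map the vertices of the universal cover of $X$ equivariantly to the tree, as follows. Send each vertex of a pair of pants to the projection of $o$ onto the axis of the corresponding boundary curve. Send the remaining orbits of vertices anywhere. Give each edge $e$ of $X$ the weight $w(e)$ equal to the distance between the images of the ends of a lift. Edges in pants then have weight $O(a)$, and the boundary circles of pants on $\partial_iX$ have weight $a_i$.

Consider an annulus $R\subset\partial_iX$. If $a_i>0$, then all vertices of a lift of $\partial_iX$ map to a single axis, which we orient in the direction of $\lambda_i$. Let $u_R$ be the signed displacement along the edge $d$ of $R$. Then $w(d)=|u_R|$ and $w(d')=|u_R+a_i|$. Since $\mu_i=\lambda_i^{-q}$ in $\pi_1(M)$,
\begin{equation}
\label{e:twist}
\sum_{R\subset\partial_iX}u_R=-qa_i.
\end{equation}
If $a_i=0$, then $w(d)=w(d')$, and we put $u_R=0$. Write $a_R=a_i$.

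\begin{clm}
\label{c:block}
For each block $B$ we have $\sum_{R\subset\partial B}a_Ru_R=O(a^2)$.
\end{clm}

\begin{proof}
The six distances between four points of a tree are a non-negative combination of the edge weights of the four normal triangles and one normal quadrilateral in a tetrahedron. Fix such a quadrilateral type in each tetrahedron of $B$. The weight vectors on $B$ having this form make up a polyhedral cone, one of a finite list. Write $w|_B$ as a sum of vectors on extreme rays of this cone. Let $w'$ be the sum of those that vanish on all edges in pants, including their boundary circles, and let $w''$ be the sum of the others. Each summand of $w''$ is bounded in terms of its weight on the pants, so $w''=O(a)$.

For an oriented triangle with edges $e_1,e_2,e_3$ in cyclic order, put
\[\sigma(w,w')=\det\begin{pmatrix}w(e_1)&w(e_2)&w(e_3)\\w'(e_1)&w'(e_2)&w'(e_3)\\1&1&1\end{pmatrix}.\]
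On a pair of normal arcs, $\sigma$ is $0$ if they cut off the same corner. Otherwise it is $\pm1$, according to the cyclic order of the corners. Now take two normal disks in a tetrahedron, other than two quadrilaterals of different types, and sum $\sigma$ over the four oriented faces. Either every term is zero, or there are exactly two non-zero terms, of opposite sign. By bilinearity, the sum of $\sigma(w,w')$ over the faces of each tetrahedron is zero. Interior faces cancel, so the sum over $\partial B$ is zero.

The pants contribute nothing, since $w'$ vanishes there. In an annulus $R$, the triangle inequalities give $w'(d)=w'(d')$. Call this number $b_R$. Both triangles of $R$ have edges in the cyclic order $(\lambda,d,d')$, and each contributes $b_R(w(d)-w(d'))$. Hence
\[\sum_{R\subset\partial B}b_R\big(|u_R+a_R|-|u_R|\big)=0.\]
If $a_R>0$, then $b_R=w(d)-w''(d)=|u_R|+O(a)$. Also
\[|u_R|\big(|u_R+a_R|-|u_R|\big)=a_Ru_R+O(a^2),\]
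with no error unless $-a_R<u_R<0$. The claim follows.
\end{proof}

Summing Claim \ref{c:block} over the blocks and using \eqref{e:twist} gives
\[qa^2\leq q\sum_ia_i^2=-\sum_Ra_Ru_R=O(Na^2).\]
So $a=0$ when $q\geq KN$ and $K$ is large. \qed

\subsection{Proof of Proposition \ref{p:rank}}

Area arguments were first applied to Heegaard surfaces of long fillings by Moriah and Rubinstein \cite{MR97}, and were made explicit by Futer and Purcell \cite{FP13}. We need to follow all the cusps at once. We do this with a singular sweepout of the kind used by Bachman, Cooper and White \cite{BCW04}.

There are finitely many types of block. So we may choose cusp neighborhoods in $X$ on whose boundaries each $\lambda_i$ has a fixed small length $\epsilon$, and which remain embedded and disjoint when enlarged by a collar of width $1$. Each $\mu_i$ has length $O(N)$ there. Thus, for large $K$, every filling slope has length greater than $24\pi g$.

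We use the effective $2\pi$-theorem of \cite[Theorem 2.1]{FKP08}, as stated in \cite[Theorem 2.1]{FP13}. Suppose that all filling slopes have length at least $\ell>2\pi$, and let $0<\zeta<1$. Then the cusp neighborhoods can be replaced by solid tori, keeping the metric elsewhere, so that all sectional curvatures are at most $\zeta((2\pi/\ell)^2-1)$. In our case this gives $M$ a metric of curvature at most $-\frac12$. By geometrization, $M$ is hyperbolic. Let $V_i$ be the $i$th solid torus together with its collar, and let $\gamma_i$ be its core. We identify the interior of $X$ with $M\setminus\bigcup\gamma_i$.

Now let $M=V\cup_FW$ be a Heegaard splitting of genus $g$.

\begin{clm}
\label{c:sweep}
There is a homotopy of piecewise smooth maps $f_t:F\to M$, for $0\leq t\leq1$, each of area less than $24\pi g$, with these properties. The maps $f_0$ and $f_1$ have their images in graphs that miss the cores, and $F\times[0,1]\to M$ has degree one over each core.
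\end{clm}

\begin{proof}
Fix a point of $F$. Consider a cell decomposition of $F$ with this point as its only vertex, obtained by deleting edges from a triangulation. Map each edge to the geodesic loop in its based homotopy class. Map each face by lifting its boundary to the universal cover and taking the geodesic cone from some point. A geodesic cone on a geodesic segment has area at most $2\pi$ in curvature at most $-\frac12$. The faces have at most $12g-6$ sides in all, so the map has area less than $24\pi g$.

Moving the cone points is a homotopy through such maps. Suppose that two faces share an edge, and move both cone points to one end of that edge. The cones on the edge become degenerate. After a reparametrization, which adds no area, we have the map for the decomposition with that edge deleted. Any two one-vertex triangulations with the same vertex are related by flips \cite{Hat91}. So any two of our maps are homotopic through maps satisfying the area bound.

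Let $f_0$ come from a standard $4g$-gon with edge word $\prod[a_j,b_j]$, where the $b_j$ bound disks in $V$, coned from its initial corner. Then $f_0$ factors through the graph formed by the loops $a_j$, and it extends to a map of $V$ into this graph. Define $f_1$ in the same way using $W$. These extensions and the homotopy form a map
\[M=V\cup(F\times[0,1])\cup W\to M\]
that induces the identity on $\pi_1$. As $M$ is aspherical, it has degree one. Finally, push the two graphs off the cores. This lengthens the homotopy by maps of zero area.
\end{proof}

A {\em cut} for $V_i$ at time $t$ consists of two things. The first is a compact subsurface $F_i\subset F$, possibly empty, such that $f_t(F_i)$ lies in the interior of $V_i$ and $f_t(F\setminus\operatorname{int}F_i)$ misses $\gamma_i$. The second is, for each component of $F_i$, a map into $V_i\setminus\gamma_i$ of a connected planar surface with the same boundary.

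Cuts exist at every time. By the co-area formula and Sard's theorem, some torus of the collar, parallel to $\partial V_i$, is transverse to $f_t$ and meets the surface in curves of total length less than $24\pi g$. Let $F_i$ be the preimage of the solid torus that it bounds. The boundary of a component of $F_i$ is null-homologous in this solid torus, so on the torus it represents a multiple of the filling slope. It is shorter than that slope, so the multiple is zero. The torus has abelian fundamental group, and therefore these boundary curves bound a singular planar surface in it.

Given a cut, $f_t(F_i)$ and the planar surfaces form a mod $2$ cycle in $V_i$, which bounds a 3-chain in $V_i$. Add this chain to the track of $F\times[0,t]$. The sum has boundary disjoint from $\gamma_i$, so it has a well-defined degree in $\Z/2$ over $\gamma_i$. Call this the {\em value} of the cut. Let $J_i(t)\subset\Z/2$ be the non-empty set of values of cuts for $V_i$ at time $t$. A cut persists, with the same value, at all nearby times: extend the planar surfaces by the tracks of their boundaries. The empty cut shows that $0\in J_i(0)$ and $1\in J_i(1)$.

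Call a coloring $A$ {\em allowed} at time $t$ if $1\in J_i(t)$ for all $i\in A$ and $0\in J_i(t)$ for all $i\notin A$. The $V_i$ are disjoint, so we can make the corresponding cuts simultaneously, replacing each component of each $F_i$ by its planar surface. This gives a map into $X$ of a closed connected orientable surface of genus at most $g$. By the definition of the values, it represents $\sum_{i\in A}[\partial_iX]$ in $H_2(X;\Z/2)$. So $\omega_A$ is pulled back from the cup product form of this surface, and $\rho(A)\leq g$.

At each time the allowed colorings form the non-empty product set $\prod_iJ_i(t)$. Any two of them are therefore joined by single changes through allowed colorings. A coloring that is allowed at one time is allowed at all nearby times. The all-white coloring is allowed at time $0$, and the all-black coloring at time $1$. The proposition now follows from the connectedness of $[0,1]$. \qed

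\end{document}
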